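\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\bc}{\mathbf c}
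\newcommand{\be}{\mathbf e}
\newcommand{\ep}{\varepsilon}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\id}{\mathrm{id}}
\newcommand{\oomega}{\bar\omega}
\renewcommand{\d}{\,\mathrm d}

\title[Existence and breakdown of charged equilibria]{Existence and breakdown of equilibria\\ of charged hyperelastic solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the growth exponents for which the electroelastic energy of a charged conductor in a hyperelastic insulator always has minimizers. Homeomorphic minimizers are guaranteed precisely when the energy controls the deformation in $W^{1,d}$ and its distortion in $L^{d-1}$. Among almost everywhere injective deformations without cavities, the distortion bound can be dropped, and the sharp condition is coercivity in $W^{1,p}$ for some $p>d-1$. At the critical growth, the conductor can emit needles which remove the electrostatic energy at vanishing elastic cost. In particular, compressible neo-Hookean and Mooney--Rivlin capacitors have no minimizer for any nonzero charge.
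\end{abstract}

\maketitle

\section{Introduction}

A charged conductor lowers its energy by increasing its capacity, and thin protrusions are a very efficient way of doing so. In a solid, they are opposed by elasticity. The purpose of this paper is to find how stiff the solid has to be for a state of least energy to exist.

We work with the model of Davoli, Molchanova, and Stefanelli \cite{DMS}. The body occupies a bounded Lipschitz domain $\Omega\subset\R^d$, $d\ge2$, and is clamped on a Borel set $\Gamma_0\subset\partial\Omega$ with $\cH^{d-1}(\Gamma_0)>0$. A nonempty open set $\omega\Subset\Omega$ is conducting and carries the charge $Q\ne0$, and the rest is insulating. Writing $\cE(y):=\int_\Omega W(x,\nabla y)\d x$ for the elastic energy of $y\colon\Omega\to\R^d$, the {\it electroelastic energies} are
\[
\cF_1(y):=\cE(y)+\frac{Q^2}{2\capa(y(\oomega))},\qquad
\cF_2(y):=\cE(y)+\frac{Q^2}{2\capa(y(\oomega);y(\Omega))}.
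\]
The first describes an isolated conductor and is considered only for $d\ge3$. The second describes a capacitor whose other electrode is the exterior of the body.

The density $W\colon\Omega\times\R^{d\times d}\to[0,+\infty]$ always satisfies $W(\cdot,\mathrm{Id})\in L^1(\Omega)$ and
\begin{align}
\text{(Polyconvexity)}\quad& W(x,F)=\mathbb W(x,\cM(F)),\label{poly}\\
\text{(Orientation)}\quad& W(x,F)=+\infty\quad\text{if }\det F\le0.\label{orient}
\end{align}
Here $\cM(F)$ is the list of minors of $F$, and $\mathbb W\ge0$ is a Borel function, convex and lower semicontinuous in its second argument. Let $K(F):=|F|^d/\det F$ be the distortion. Given $q>1$, $s\ge0$, and $m\ge1$, we consider the condition
\begin{equation}\label{growth}
\text{(Growth)}\quad W(x,F)\ge c\big(|F|^q+K(F)^s+(\det F)^m\big)-1/c\quad\text{if }\det F>0,
\end{equation}
with some $c>0$. By Young's inequality, such a $W$ controls $|F|^p$ for
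\begin{equation}\label{p}
p:=\max\Big\{q,\ \frac{dsm}{s+m}\Big\}.
\end{equation}

The main theorem of \cite{DMS} provides minimizers of $\cF_1$ and $\cF_2$ in
\[
\cA:=\{y\in W^{1,q}(\Omega;\R^d):\ y\text{ is a homeomorphism onto }y(\Omega),\ y=\id\text{ on }\Gamma_0\}
\]
when $q>d$ and $s>d-1$. The term $(\det F)^m$ does not appear there, but it is redundant for $m\le q/d$.

We also consider a class suited to weaker growth. Write $J_y:=\det\nabla y$, and let $\cB$ consist of all $y\in W^{1,d-1}(\Omega;\R^d)$ which are injective off a null set, satisfy $y=\id$ on $\Gamma_0$, $J_y\in L^1(\Omega)$, $J_y>0$ a.e., and fulfill the {\it divergence identities}
\begin{equation}\label{div}
\int_\Omega\big(g(y)\cdot(\cof\nabla y)\nabla\phi+\phi\,(\dive g)(y)\,J_y\big)\d x=0
\end{equation}
for all $\phi\in C_c^\infty(\Omega)$ and $g\in C_c^\infty(\R^d;\R^d)$. These identities exclude cavitation \cite{HM,BHM}, and they hold for every map in $W^{1,d}$. For $y\in\cB$, the sets $y(\oomega)$ and $y(\Omega)$ are understood as in Definition~\ref{def:sets}, which gives the usual images if $y$ is a homeomorphism.

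Our first result identifies the whole range of validity of the existence theorem.

\begin{Theorem}[Sharp range of existence]\label{thm:main}
Let $q>1$, $s\ge0$, $m\ge1$, let $p$ be given by \eqref{p}, and fix $Q\ne0$ and $i\in\{1,2\}$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\cF_i$ has a minimizer in $\cA$ for all $\Omega,\omega,\Gamma_0$ and all $W$ satisfying \eqref{poly}--\eqref{growth} if and only if $p\ge d$ and $s\ge d-1$.
\item Let $m>1$. Then $\cF_i$ has a minimizer in $\cB$ for all such data if and only if $p>d-1$.
\end{enumerate}
\end{Theorem}

Part (ii) follows from two more precise statements. Let $\cL\subset\cA\cap\cB$ be the set of restrictions to $\Omega$ of bi-Lipschitz homeomorphisms of $\R^d$ which equal the identity on $\Gamma_0$ and outside a compact set. We call $W$ {\it stress-free} if, for every $x$, the zero set of $W(x,\cdot)$ is $SO(d)$.

\begin{Theorem}[Existence without distortion bounds]\label{thm:ex}
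Let $W$ satisfy \eqref{poly}--\eqref{orient}. Let $p>d-1$, and let $h\colon(0,\infty)\to[0,\infty)$ satisfy $h(t)/t\to\infty$ as $t\to\infty$. Assume that one of the bounds
\begin{align}
W(x,F)&\ge c|F|^p+h(\det F)-1/c,\label{H1}\\
W(x,F)&\ge c|F|^{d-1}+c|F^{-1}|^p\det F+h(\det F)-1/c\label{H2}
\end{align}
holds for all $x$ and all $F$ with $\det F>0$. Then $\cF_1$ and $\cF_2$ have minimizers in $\cB$. If, moreover, $W$ is stress-free, then
\begin{equation}\label{smallQ}
\lim_{Q\to0}\frac{\min_\cB\cF_i}{\cF_i(\id)}=\lim_{Q\to0}\frac{\inf_\cL\cF_i}{\cF_i(\id)}=1.
\end{equation}
\end{Theorem}

\begin{Theorem}[Breakdown]\label{thm:non}
Let $W$ be stress-free, and let $W(x,F)\le\Psi(F)$ for $\det F>0$, where $\Psi$ is of one of the following types, with $H\colon(0,\infty)\to[0,\infty)$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $d\ge3$ and $\Psi(F)=C\big(|F|^{d-1}+K(F)^s+(\det F)^m\big)+H(\det F)$, where $H$ is nonincreasing, $s\ge0$, $m>1$, and $dsm/(s+m)\le d-1$.
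\item $d=3$ and $\Psi(F)=C\big(|F|^2+|\cof F|^r\big)+H(\det F)$, where $H$ is locally bounded and $r\ge2$. If $r>2$, we also assume $H(t)\le Ct^{-b}$ on $(0,1]$ for some $b>0$ with $2/r+1/b>1$.
\end{enumerate}
Then $\inf_\cL\cF_2=0$ for every $Q\neq0$. If $\Omega$ lies in the unbounded component of $\R^d\setminus\overline{\Gamma_0}$, then also $\inf_\cL\cF_1=0$. In these cases, the functional has no minimizer in $\cA$ or in $\cB$.
\end{Theorem}

Case (b) with $r=2$ contains all stress-free compressible neo-Hookean and Mooney--Rivlin densities $a_1|F|^2+a_2|\cof F|^2+h(\det F)$, whatever the continuous function $h$. Hence the hypotheses of Ball's existence theorem \cite{Ball77} do not suffice for charged bodies, however small the charge. The contrast between \eqref{smallQ} and Theorem~\ref{thm:non} already appears among bi-Lipschitz maps, so the threshold does not depend on how images of discontinuous maps are defined.

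The two theorems also apply to stress-free densities of Ogden type in $d=3$ which grow like $|F|^2+|\cof F|^r+(\det F)^{-b}+(\det F)^m$, with $r>2$ and $m>1$. Breakdown occurs if $2/r+1/b>1$. If $2/r+1/b<1$, Young's inequality gives \eqref{H2} for some $p>2$, and minimizers exist. We do not settle the case $2/r+1/b=1$, nor the incompressible case at the critical growth.

The proof of Theorem~\ref{thm:ex} has to do without uniform convergence of minimizing sequences. We show instead that the deformed sets cannot develop needles, by slicing the reference configuration under \eqref{H1} and the deformed one under \eqref{H2}. For Theorem~\ref{thm:non}, we pull out of the conductor an array of needles which acts electrostatically as a full plate. In case (a) the needles are flattened into ribbons. In case (b) the cofactor term makes ribbons too expensive, and we let the needles branch.

Let us relate these results to earlier work. We know of no existence theorem for $\cF_1$ or $\cF_2$ other than that of \cite{DMS}. The closure property behind the sufficiency in Theorem~\ref{thm:main}(i) is essentially known. Limits of homeomorphisms with integrable inner distortion are studied in \cite{MV}, see also \cite{RS}, and the endpoint $s=d-1$, $q>d$ has recently been reached in magnetoelasticity by Dutta and Schl\"omerkemper \cite{DS}. We include a short proof.

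For $p>d-1$, the class $\cB$ is that of Barchiesi, Henao, and Mora-Corral \cite{BHM}, with injectivity added. Its compactness goes back to \cite{HM}, and the use of uniform convergence on hypersurfaces to \v Sver\'ak \cite{Sv} and M\"uller and Spector \cite{MS}. Eulerian--Lagrangian energies for nematic and magnetic elastomers are treated in this range in \cite{BHM,BFM}.

That thin tentacles are cheap in $W^{1,d-1}$ is known from the examples of Conti and De Lellis \cite{CDL} and of Bouchala, Hencl, and Molchanova \cite{BHMol}. The ill-posedness of models of charged liquid drops was proved by Goldman, Novaga, and Ruffini \cite{GNR}, see also \cite{MN}. Our branching construction adapts their idea of spreading the charge over many small pieces. Screening by many thin obstacles is classical in homogenization \cite{CM}. For dielectric films, a loss of minimizers above a critical voltage, caused by loss of convexity, is discussed in \cite{ZDDP}.

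Section~\ref{sec:prel} contains the definition of the deformed sets and some standard tools. Closure of the admissible classes is shown in Section~\ref{sec:closure}. Section~\ref{sec:usc} deals with the upper semicontinuity of the capacity and proves Theorem~\ref{thm:ex}. The needles are built in Section~\ref{sec:needles}, and Theorems~\ref{thm:non} and~\ref{thm:main} are proved in Sections~\ref{sec:non} and~\ref{sec:main}.

\section{Notation and preliminaries}\label{sec:prel}

We use the Frobenius norm, so that $K(F)\ge d^{d/2}$, with equality only for positive multiples of rotations. The ball $B(0,t)$ is written $B_t$, and boundary values are traces. The constant $C$ may change from line to line.

\subsection{Capacity and deformed sets}
For $E\subset\R^d$ closed and $D\subset\R^d$ open, let
\[
\capa(E;D):=\inf\Big\{\int|\nabla v|^2\d\xi:\ v\in C_c^\infty(D),\ v\ge1\text{ near }E\Big\},
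\]
and let $\capa(E):=\capa(E;\R^d)$. For compact $E\subset D$, this is the variational capacity used in \cite{DMS}, see \cite[Chapter 2]{HKM}. If $E\not\subset D$, the electrodes touch, the capacity is infinite, and the electrostatic energy is zero.

Let $y\in\cB$. Fix a set $\Omega_y\subset\Omega$ of full measure on which $y$ is injective and $J_y>0$, and which is a countable union of compact sets on which $y$ is Lipschitz. Put $y[U]:=y(U\cap\Omega_y)$. For a function $\phi$ on $\Omega$, let $\phi^y$ equal $\phi\circ(y|_{\Omega_y})^{-1}$ on $y[\Omega]$ and zero elsewhere. The area formula reads
\begin{equation}\label{area}
\int_{\R^d}\phi^y f\d\xi=\int_\Omega\phi\,f(y)\,J_y\d x .
\end{equation}
In particular, preimages of null sets are null. In this notation, \eqref{div} states that
\begin{equation}\label{push}
\phi^y\in W^{1,1}(\R^d),\qquad\nabla\phi^y=\big((\nabla y)^{-T}\nabla\phi\big)^y\qquad\text{for all }\phi\in C_c^\infty(\Omega).
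\end{equation}

For measurable $Y\subset\R^d$, let $\mathrm{cl}_eY$ be the set of $\xi$ with $|B(\xi,t)\cap Y|>0$ for all $t>0$, and let $\mathrm{int}_eY$ be the set of $\xi$ with $|B(\xi,t)\setminus Y|=0$ for some $t>0$. The following is a measure-theoretic version of the topological images of \cite{Sv,MS,BHM}.

\begin{Definition}[Deformed sets]\label{def:sets}
For $y\in\cB$, the sets $y(\oomega)$ and $y(\Omega)$ in $\cF_1$ and $\cF_2$ stand for
\[
E_y:=\bigcap_{\oomega\subset U\Subset\Omega}\mathrm{cl}_e\,y[U]\qquad\text{and}\qquad D_y:=\bigcup_{U\Subset\Omega}\mathrm{int}_e\,y[U],
\]
respectively, where $U$ runs over open sets.
\end{Definition}

If $y$ is continuous, then $\mathrm{cl}_e\,y[U]=y(\bar U)$, so that $E_y$ is the usual image of $\oomega$. Suppose that $y$ is a homeomorphism, and let $\phi\in C_c^\infty(\Omega)$ equal $1$ on a ball $B$. The Sobolev function $\phi^y$ takes only the values $0$ and $1$ on the domain $y(B)$, whence $|y(B)\setminus y[B]|=0$. Thus $y(U)\subset\mathrm{int}_e\,y[U]\subset y(\bar U)$, and $D_y$ is the usual image of $\Omega$.

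Homeomorphisms in $W^{1,d}_{\rm loc}$ map null sets to null sets, by a theorem of Reshetnyak \cite[Chapter 4]{HK}, and they satisfy \eqref{div} by mollification. Hence \eqref{push} holds for each such homeomorphism with $\nabla y=0$ a.e.\ on $\{J_y\le0\}$, even for compactly supported Lipschitz $\phi$. In this case, $\phi^y$ agrees a.e.\ with the continuous extension of $\phi\circ y^{-1}$ by zero.

\subsection{Standard tools}
We use the following facts.
\begin{enumerate}[label={\rm(T\arabic*)}]
\item\label{T1} If $y^j\wk y$ in $W^{1,k}$, the minors of order at most $k$ converge in distributions \cite{Ball77}. If $k=d$ and $J_{y^j}\ge0$, then $J_{y^j}\wk J_y$ in $L^1_{\rm loc}$ \cite{Mu}.
\item\label{T2} If $\cM(\nabla y^j)\wk\cM(\nabla y)$ in $L^1_{\rm loc}(\Omega)$, then $\cE(y)\le\liminf_j\cE(y^j)$ \cite{Io}.
\item\label{T3} A Sobolev map on a domain with gradient in $SO(d)$ a.e.\ is a rigid motion (Liouville's theorem). Hence, for stress-free $W$, the identity is the only $y\in W^{1,1}$ with $\cE(y)=0$ and $y=\id$ on $\Gamma_0$.
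\item\label{T4} Let $v^j$ be bounded in $W^{1,p}$, $p>d-1$, and converge a.e.\ to $v$. Let $S_t$ be compact level sets of a smooth function. Then, for a.e.\ $t$, we have $v\in L^\infty(S_t)$, and a subsequence depending on $t$ converges to $v$ in $L^\infty(S_t)$. This follows from Sard's theorem, the coarea formula, Fatou's lemma, and the compact embedding $W^{1,p}(S_t)\subset C^0(S_t)$.
\end{enumerate}
Finally, the Sobolev embedding on spheres gives, for continuous $v\in W^{1,d}(B(\xi,R))$,
\begin{equation}\label{osc}
\int_0^R\Big(\osc_{\partial B(\xi,t)}v\Big)^d\frac{\d t}{t}\le C\int_{B(\xi,R)}|\nabla v|^d .
\end{equation}

\section{Closure of admissible deformations}\label{sec:closure}

\begin{Proposition}[Closure of $\cA$]\label{prop:A}
Assume \eqref{growth} with $p\ge d$ and $s\ge d-1$, and let $y^j\in\cA$ satisfy $\sup_j\cE(y^j)<\infty$. Then a subsequence converges locally uniformly to some $y\in\cA$ with $\cE(y)\le\liminf_j\cE(y^j)$. Along it, every compact subset of $y(\Omega)$ eventually lies in $y^j(\Omega)$.
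\end{Proposition}

\begin{proof}
The sequence is bounded in $W^{1,p}$ by Poincar\'e's inequality. The components of a homeomorphism obey the maximum and minimum principles, so \eqref{osc} gives local equicontinuity. Thus a subsequence converges to some $y$, weakly in $W^{1,p}$ and locally uniformly. The energy inequality follows from \ref{T1} and \ref{T2}. Since $y=\id$ on $\Gamma_0$, the map $y$ is not constant.

Let $V$ be the open set of points near which $y$ is constant. Take $x_0\in\Omega\setminus V$, balls $B=B(x_0,\varrho)$ and $2B=B(x_0,2\varrho)\Subset\Omega$, and $\phi\in C_c^\infty(2B)$ with $\phi=1$ on $B$. As $|F^{-1}|^d\det F\le CK(F)^{d-1}$, formula \eqref{push} shows that $\nabla\phi^{y^j}$ is bounded in $L^d(\R^d)$. Put
\[
\xi_j:=y^j(x_0),\qquad R_j:=\max_{\bar B}|y^j-\xi_j|,\qquad\delta_j:=\dist\big(\xi_j,\R^d\setminus y^j(2B)\big).
\]
The set $y^j(\bar B)$ is connected, and $\R^d\setminus y^j(2B)$ is connected and unbounded by the Jordan--Brouwer theorem. For $\delta_j<t<R_j$, the sphere $\partial B(\xi_j,t)$ therefore meets both, and $\phi^{y^j}$ oscillates on it by at least $1$. By \eqref{osc}, $\log(R_j/\delta_j)\le C$. Since $x_0\notin V$, we have $\lim_jR_j>0$. Hence there is $\delta>0$ with
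\begin{equation}\label{inner}
B(y(x_0),\delta)\subset y^j(2B)\quad\text{for large }j.
\end{equation}
As $y^j$ is injective, $|y(x)-y(x_0)|\ge\delta$ for $x\notin2B$. Since $\varrho$ can be arbitrarily small, $y(x)\ne y(x_0)$ for all $x\ne x_0$.

If $V$ had a component $U$, then $U\ne\Omega$, and any $x_0\in\Omega\cap\partial U$ would contradict this. So $V=\emptyset$ and $y$ is injective. By invariance of domain, $y\in\cA$. The last assertion follows from \eqref{inner} and a finite covering.
\end{proof}

The proof uses \eqref{orient} only for $F\ne0$. The proposition, and with it the sufficiency in Theorem~\ref{thm:main}(i), thus also holds when $W(x,0)$ is finite.

The next result is a variant of the compactness theorem of \cite{HM}. The blow-up in its proof is in the spirit of \cite{Mu2}.

\begin{Proposition}[Closure of $\cB$]\label{prop:B}
Assume \eqref{H1} or \eqref{H2}, and let $y^j\in\cB$ satisfy $\sup_j\cE(y^j)<\infty$. Then there is $y\in\cB$ such that, along a subsequence, $\cE(y)\le\liminf_j\cE(y^j)$ and
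\begin{equation}\label{conv}
y^j\to y\ \text{ a.e.},\qquad J_{y^j}\wk J_y\ \text{ in }L^1(\Omega).
\end{equation}
\end{Proposition}

\begin{proof}
The sequence is bounded in $W^{1,d-1}$, and its Jacobians are equi-integrable. So are the cofactors. This is clear under \eqref{H1}, and under \eqref{H2} it follows from
\[
\int_U|\cof\nabla y^j|\le\Big(\int_\Omega|(\nabla y^j)^{-1}|^pJ_{y^j}\Big)^{1/p}\Big(\int_UJ_{y^j}\Big)^{1-1/p}.
\]
Hence, along a subsequence, $y^j\to y$ a.e.\ and weakly in $W^{1,d-1}$, the minors of order at most $d-1$ converge weakly in $L^1$ by \ref{T1}, and $J_{y^j}\wk\vartheta$ in $L^1$. The boundary condition is preserved, and \eqref{div} holds for $y$ with $\vartheta$ in place of $J_y$.

Let $x_0$ be a Lebesgue point of $\cof\nabla y$ and $\vartheta$ at which $y$ is $L^1$-differentiable, with derivative $F=\nabla y(x_0)$. Testing with $\phi((x-x_0)/t)$ and $t\,g((\xi-y(x_0))/t)$, dividing by $t^d$, and letting $t\to0$, we find
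\[
\int_{B_1}\big(g(Fx)\cdot(\cof F)\nabla\phi+\phi\,(\dive g)(Fx)\,\vartheta(x_0)\big)\d x=0\qquad\text{for }\phi\in C_c^\infty(B_1).
\]
The choice $g=\id$ near $F(\bar B_1)$ gives $\vartheta(x_0)=\det F$. Thus $\vartheta=J_y$, and \ref{T2} gives the energy inequality. By \eqref{orient}, $J_y>0$ a.e.

Finally, the inequality $\int_\Omega f(y^j)J_{y^j}\le\int_{\R^d}f$ passes to the limit for $0\le f\in C_c(\R^d)$. By the area formula, $y$ has multiplicity at most one at almost every point of $\R^d$. As $J_y>0$ a.e., it is injective off a null set.
\end{proof}

\section{Capacity: upper semicontinuity under weak convergence}\label{sec:usc}

\begin{Lemma}[Slicing]\label{lem:slice}
Let $y\in\cB$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Let $\phi\in C_c^\infty(\Omega)$. For a.e.\ $t>0$ the following holds. If $G\subset\R^d$ is a domain and $y\notin G$ $\cH^{d-1}$-a.e.\ on $\{\phi=t\}$, then $\chi_{\{\phi^y>t\}}$ is a.e.\ constant in $G$.
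\item Let $U\subset\Omega$ be open and $\xi_0\in\R^d$. For a.e.\ $t>0$ the following holds. If $\cH^{d-1}(y[U]\cap\partial B(\xi_0,t))=0$, then $\chi_{\{|y-\xi_0|<t\}}$ and $\chi_{\{|y-\xi_0|>t\}}$ are a.e.\ constant in each component of $U$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Test \eqref{div} with $\zeta(\phi)$, where $\zeta(0)=0$ and $\zeta'\in C_c^\infty(0,\infty)$. By \eqref{area} and the coarea formula,
\[
\int_{\{\phi^y>t\}}\dive g\d\xi=-\int_{\{\phi=t\}}g(y)\cdot(\cof\nabla y)\frac{\nabla\phi}{|\nabla\phi|}\d\cH^{d-1}
\]
for a.e.\ $t$. By separability, the exceptional set can be chosen independent of $g$. The right-hand side vanishes if $g$ is supported in $G$.

(ii) Put $v:=|y-\xi_0|\in W^{1,1}(\Omega)$. For $0\le\zeta\in C_c(0,\infty)$, we compute $\int_U\zeta(v)|\nabla v|$ once by the coarea formula and once by \eqref{area} and polar coordinates. This shows that, for a.e.\ $t$, the perimeter of $\{v<t\}$ in $U$ equals
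\[
\int_{y[U]\cap\partial B(\xi_0,t)}\big(|\nabla v|/J_y\big)^y\d\cH^{d-1}.
\]
Since $\{v=t\}$ is null, the claim follows.
\end{proof}

In the rest of this section we assume \eqref{H1} or \eqref{H2}. A {\it round set} is an open ball or the complement of a closed ball.

\begin{Lemma}[Absence of needles]\label{lem:noneedle}
Let $y^j,y\in\cB$ have uniformly bounded elastic energy and satisfy \eqref{conv}. Let $\phi\in C_c^\infty(\Omega;[0,1])$.
\begin{enumerate}[label={\rm(\roman*)}]
\item The map $y$ is essentially bounded on $\{\phi=1\}$.
\item Let $G',G$ be concentric round sets with $\overline{G'}\subset G$, and let $\phi^y=\kappa$ a.e.\ in $G$, where $\kappa\in\{0,1\}$. Then $|\phi^{y^j}-\kappa|\le3/4$ a.e.\ in $G'$ for all large $j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since the hypotheses pass to subsequences, it suffices to prove (ii) along a subsequence. By \eqref{area} and \eqref{conv}, we have $\psi^{y^j}\to\psi^y$ in distributions for every bounded Borel function $\psi$. Moreover, the hypothesis of (ii) implies
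\begin{equation}\label{avoid}
y\notin G\quad\text{a.e.\ in }\{0<\phi<1\}.
\end{equation}

{\sc Step 1}: assume \eqref{H1}. Choose $t\in(1/4,3/4)$ such that \ref{T4} holds on $S:=\{\phi=t\}$ and Lemma~\ref{lem:slice}(i) applies to $y$ and to all $y^j$. As $y$ is bounded on $S$, the function $\chi_{\{\phi^y>t\}}$ is constant outside a large ball. It is integrable, so this constant is zero. This proves (i).

For (ii), we may also assume $y\notin G$ a.e.\ on $S$, by \eqref{avoid}. Along a subsequence, we then have $y^j\notin G'$ a.e.\ on $S$. Hence $\chi_{\{\phi^{y^j}>t\}}$ equals a constant $\kappa_j\in\{0,1\}$ in $G'$. Taking $\psi=\chi_{\{\phi>t\}}$ above, we get $\kappa_j=\kappa$ for large $j$, and (ii) follows.

{\sc Step 2}: assume \eqref{H2}. By \eqref{push}, the functions $\phi^y$ and $\phi^{y^j}$ are bounded in $W^{1,p}(\R^d)$. The embedding $W^{1,p}(\partial B_t)\subset L^\infty(\partial B_t)$ is uniform for $t\ge1$. So there are arbitrarily large $t$ for which $\phi^y<1/2$ a.e.\ on $\partial B_t$ and Lemma~\ref{lem:slice}(ii) applies with $U=\{\phi>1/2\}$. The compact set $\{\phi=1\}$ meets finitely many components of $U$. On each of them $\chi_{\{|y|<t\}}$ is constant, and therefore equal to $1$ once $t$ is large. This proves (i).

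For (ii), let $U:=\{1/8<\phi<7/8\}$. By Rellich's theorem, we may assume $\phi^{y^j}\to\phi^y$ a.e. By \ref{T4}, there is a concentric round set $G''$, strictly between $G'$ and $G$, such that $\phi^{y^j}\to\kappa$ in $L^\infty(\partial G'')$ along a subsequence and Lemma~\ref{lem:slice}(ii) applies to all $y^j$ on $\partial G''$. For large $j$, the set $y^j[U]=\{1/8<\phi^{y^j}<7/8\}$ is negligible on $\partial G''$, so $\chi_{G''}(y^j)$ is constant on each component of $U$. It also tends to zero a.e.\ in $U$, by \eqref{avoid}.

For large $j$ it thus vanishes on the finitely many components which cover $\{1/4\le\phi\le3/4\}$. This means that $\phi^{y^j}\notin[1/4,3/4]$ a.e.\ in $G''$. A Sobolev function on a domain which omits an interval stays on one side of it, and $\phi^{y^j}\to\kappa$ a.e.\ in $G''$. This proves (ii).
\end{proof}

\begin{Proposition}[Upper semicontinuity]\label{prop:usc}
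For $y^j,y$ as in Lemma~\ref{lem:noneedle},
\begin{equation}\label{usc}
\limsup_j\capa(E_{y^j})\le\capa(E_y),\qquad\limsup_j\capa(E_{y^j};D_{y^j})\le\capa(E_y;D_y).
\end{equation}
\end{Proposition}

\begin{proof}
We show that, for every open $O\supset E_y$ and every compact $Y\subset D_y$,
\begin{equation}\label{sets}
E_{y^j}\subset O\quad\text{and}\quad Y\subset D_{y^j}\qquad\text{for large }j.
\end{equation}
Then every test function for one of the capacities of $y$ is eventually a test function for the same capacity of $y^j$, and \eqref{usc} follows.

By Lemma~\ref{lem:noneedle}(i), the sets $\mathrm{cl}_e\,y[U]$ which define $E_y$ form a downward directed family of compact sets. Hence $\mathrm{cl}_e\,y[U]\subset O$ for one such $U$. Take $\phi\in C_c^\infty(U;[0,1])$ with $\phi=1$ on an open set $V\supset\oomega$. Cover $\R^d\setminus O$ by finitely many round sets $G'$ having concentric enlargements $G$ disjoint from $\mathrm{cl}_e\,y[U]$. By Lemma~\ref{lem:noneedle}(ii) with $\kappa=0$, we have $|y^j[V]\cap G'|=0$ for large $j$. So $E_{y^j}\subset O$.

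Each point of $Y$ is the center of a ball $G$ which is contained, up to a null set, in some $y[U]$ with $U\Subset\Omega$. Take $\phi=1$ on $U$, and let $G'$ be the concentric ball of half the radius. By Lemma~\ref{lem:noneedle}(ii) with $\kappa=1$, we have $G'\subset\mathrm{int}_e\,y^j[\{\phi>0\}]\subset D_{y^j}$ for large $j$. Finitely many such $G'$ cover $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
The identity has finite energy. By Propositions~\ref{prop:B} and~\ref{prop:usc}, a minimizing sequence has a subsequence converging to a minimizer $y_Q\in\cB$.

Let $W$ be stress-free, and denote by $C_i(y)$ the capacity in $\cF_i(y)$. As $Q\to0$, we have $\cE(y_Q)\le\cF_i(\id)=Q^2/(2C_i(\id))\to0$. By \ref{T3}, every limit of $y_Q$ given by Proposition~\ref{prop:B} is the identity. Hence $\limsup_{Q\to0}C_i(y_Q)\le C_i(\id)$, and \eqref{smallQ} follows from
\[
1\ge\frac{\inf_\cL\cF_i}{\cF_i(\id)}\ge\frac{\min_\cB\cF_i}{\cF_i(\id)}\ge\frac{C_i(\id)}{C_i(y_Q)}.\qedhere
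\]
\end{proof}

\section{Needles of vanishing elastic energy}\label{sec:needles}

In this section $n:=d-1\ge2$ and $x=(x',z)\in\R^n\times\R$. We set
\[
Z:=(-2,2)^n\times(-4,4),\qquad Z_1:=[-1,1]^n\times[-3,-2],\qquad P:=[-1,1]^n\times\{0\}.
\]
The box $Z_1$ will be part of the conductor. We deform it so that it screens the plate $P$.

\begin{Proposition}[Screening]\label{prop:screen}
Let $\Psi$ be of type {\rm(a)} or {\rm(b)}, and let $\eta>0$. There is a bi-Lipschitz homeomorphism $f$ of $\R^d$, equal to the identity outside a compact set $S\subset Z$, such that
\[
\int_S\Psi(\nabla f)\d x\le\eta\qquad\text{and}\qquad\int_Pw^2\d x'\le\eta\int_Z|\nabla w|^2\d x
\]
for every Lipschitz function $w$ on $Z$ which vanishes on $f(Z_1)$.
\end{Proposition}

\subsection{Building blocks}
Let $\Delta_\varrho:=\{x'\in\R^n:|x'|\le\varrho,\ x_n=0\}$.

\begin{Lemma}[Poincar\'e inequality]\label{lem:poin}
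Divide $[-1,1]^n$ into cubes of side $\lambda\le1$. Let $0<\varrho\le\lambda/2$ and $0<\ell\le1$. If a Lipschitz function $w$ vanishes on $(\be+\Delta_\varrho)\times[\ell,2\ell]$ for every center $\be$ of these cubes, then
\[
\int_Pw^2\d x'\le C(n)\Big(\ell+\frac{\lambda^n\varrho^{2-n}\log(1/\varrho)}{\ell}\Big)\int_Z|\nabla w|^2\d x.
\]
\end{Lemma}

\begin{proof}
Fix $z\in[\ell,2\ell]$ and one cube, with center moved to $0$. Let $I$ be the integral of $|\nabla w(\cdot,z)|^2$ over it. Integration in $x_n$ gives $\int_{B_\varrho}w^2\le\varrho^2I$. So the mean of $w^2$ over some sphere of radius between $\varrho/2$ and $\varrho$ is at most $C\varrho^{2-n}I$. We integrate along rays from this sphere, using the Cauchy--Schwarz inequality and $\int_{\varrho/2}^{\sqrt n}t^{1-n}\d t\le C\varrho^{2-n}\log(1/\varrho)$. This bounds the integral of $w^2$ over the cube by $C\lambda^n\varrho^{2-n}\log(1/\varrho)I$. It remains to sum over the cubes and to average over $z\in[\ell,2\ell]$ the inequality $w(x',0)^2\le2w(x',z)^2+4\ell\int_0^{2\ell}|\partial_zw|^2$.
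\end{proof}

We use two kinds of bi-Lipschitz maps. Let $u\colon\R^n\to[0,1]$ be Lipschitz, and let $\psi\colon\R\to\R$ be supported in $[-3,3]$, with $\id+\psi$ increasing and bi-Lipschitz. The corresponding {\it slide} is
\[
\sigma[u,\psi](x):=\big(x',\,z+u(x')\psi(z)\big).
\]
Its Jacobian is $1+u\psi'$.

Next, let $g$ be a bi-Lipschitz homeomorphism of $\R^n$ which is the identity outside $B_\ep$, $\ep\le1$. With $\tau(z):=\min\{1,7-2|z|\}$, its {\it lift} is
\[
\hat g(x):=\big(\tau(z)\,g(x'/\tau(z)),\,z\big)\ \text{ if }|z|<7/2,\qquad\hat g(x):=x\ \text{ otherwise}.
\]
It is the identity outside $\{|x'|\le\ep\tau(z)\}$, its inverse is the lift of $g^{-1}$, and
\begin{equation}\label{lift}
\det\nabla\hat g(x)=\det\nabla g(x'/\tau),\qquad|\nabla\hat g(x)|\le C\big(1+|\nabla g(x'/\tau)|\big).
\end{equation}
A {\it needle} is a composition $\hat g\circ\sigma[u,\psi]$. It equals $(g(x'),z+u(x')\psi(z))$ for $|z|\le3$ and $\hat g$ for $|z|\ge3$.

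\subsection{Ribbons}
The next map stretches a tiny ball into a wide flat ellipsoid. We use it in dimension $n$ here and in dimension $d$ in Section~\ref{sec:main}.

\begin{Lemma}[Nested ellipsoids]\label{lem:ell}
Let $N\ge2$, $0<\beta<N$, $0<\rho\le\ep$, $\Lambda\ge1$, and let $\delta\in[0,1]$ satisfy $\delta\log(\ep/\rho)\le1$. For $\zeta\in\R^N$ with $|\zeta|\le\ep$, put
\begin{gather*}
T:=\frac{\ep}{\max\{|\zeta|,\rho\}},\qquad\alpha:=\frac1{(1+\log T)^2}+\delta,\qquad\mu:=\min\{1,\Lambda T^{-\beta}\},\\
g(\zeta):=T^{1-\delta}\exp\Big(-\frac{\log T}{1+\log T}\Big)\,(\zeta_1,\dots,\zeta_{N-1},\mu\zeta_N).
\end{gather*}
Let $g(\zeta):=\zeta$ for $|\zeta|>\ep$. Then $g$ is a bi-Lipschitz homeomorphism of $\R^N$, and $g(\bar B_\rho)$ contains the disc $\{|\zeta|\le e^{-2}\ep,\ \zeta_N=0\}$. With $C=C(N,\beta)$, we have a.e.\ in $B_\ep$
\begin{equation}\label{ell}
|\nabla g|\le CT,\qquad C^{-1}\max\{1,\alpha\mu T^N\}\le\det\nabla g\le C\mu T^N.
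\end{equation}
\end{Lemma}

\begin{proof}
For $t\in[\rho,\ep]$ and $|\nu|=1$, we have $g(t\nu)=M(t)\nu$, where
\[
M=\mathrm{diag}(a,\dots,a,\mu a),\qquad a=\ep T^{-\delta}\exp\Big(-\frac{\log T}{1+\log T}\Big)\in[e^{-2}\ep,\ep].
\]
The diagonal entries of $tM^{-1}M'$ equal $\alpha$ or $\alpha+\beta$, and $0<\alpha\le2$. So the spheres $\partial B_t$ are mapped onto strictly nested ellipsoids, and $g$ is a homeomorphism. Moreover, $|\nabla g|\le CT$ and
\[
\det\nabla g=t^{-N}\det M\ \big(\nu\cdot tM^{-1}M'\nu\big)\in\mu\,(a/t)^N\,[\alpha,\alpha+\beta].
\]
In $B_\rho$, the map is linear with matrix $M(\rho)/\rho$. Finally, $\alpha\mu T^N\ge T^{N-\beta}(1+\log T)^{-2}\ge C^{-1}$. This gives \eqref{ell}, and $g$ is bi-Lipschitz.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:screen} in case {\rm(a)}]
Increasing $s$, we may assume $sm/(s+m)=n/d$. Then $s<n$, and $\beta:=n-n/m\in(0,n)$ satisfies
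\[
(n-\beta)m=(1+\beta)s=n.
\]
For small $\ep$, take $g$ from Lemma~\ref{lem:ell} with
\[
N=n,\qquad\delta=\ep,\qquad\rho=\ep e^{-1/\ep},\qquad\Lambda=\ep^{-s/(s+m)}.
\]
Let $u:=\ep\log T$ in $B_\ep$ and $u:=0$ elsewhere, so that $u=1$ on $\bar B_\rho$ and $|\nabla u|\le T$. Fix $\psi$ such that $\id+\psi$ maps $[-3,-2]$ onto $[-3,1]$.

Let $F$ be the gradient of the needle $\hat g\circ\sigma[u,\psi]$ at a point of $\{|x'|\le\ep\tau(z)\}$, and evaluate $T,\alpha,\mu$ at $x'/\tau(z)$. By \eqref{lift} and \eqref{ell},
\begin{gather*}
|F|\le CT,\qquad C^{-1}\le\det F\le C\Lambda T^{n-\beta},\\
K(F)\le\frac{CT}{\alpha\mu}\le CT(1+\log T)^2+\frac{C\,T^{1+\beta}}{\ep\Lambda}.
\end{gather*}
Since $s<n$ and $\Lambda^m=(\ep\Lambda)^{-s}=\ep^{-n/d}$, we obtain $\Psi(F)\le C\ep^{-n/d}T^n$. Furthermore, $\int_{B_\ep}T^n\le C\ep^n(1+\log(\ep/\rho))\le C\ep^{n-1}$. One needle therefore costs at most $C\ep^{n-2+1/d}$.

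For a large integer $k$, let $\lambda:=1/k$, and define $\ep$ by $\lambda^n=\ep^{n-2+1/(2d)}$. Then $\ep/\lambda\to0$ as $k\to\infty$. Let $f$ consist of one translate of the needle at each center $\be$ of the grid of Lemma~\ref{lem:poin}. The supports are disjoint, and the total cost is at most $C\ep^{1/(2d)}$. The set $f(Z_1)$ contains all ribbons $(\be+\Delta_\varrho)\times[-3,1]$ with $\varrho=e^{-2}\ep$. For $\ell=\ep^{1/(4d)}$, the constant in Lemma~\ref{lem:poin} is at most $C\ep^{1/(4d)}\log(1/\ep)$. Both bounds tend to zero as $k\to\infty$.
\end{proof}

\subsection{Branching needles}
Let now $d=3$, and let $\Psi$ be of type (b). A round needle of length $\ell$ and radius $e^{-L}$ has an elastic cost of order $\ell^2/L$ and a capacity of order $\ell/L$. Short needles are thus the profitable ones. We bring the conductor close to $P$ by a few long stems, and let each stem split into many short branches.

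Put $\gamma:=0$ if $r=2$. If $r>2$, choose $\gamma$ with $1-2/r<\gamma<\min\{1,1/b\}$. Fix $A\ge1$ with $A(\gamma r-r+2)\ge\gamma r$. For $0<\ep\le1/e$, let
\[
\theta(t):=\big(\min\{1,\max\{t,\ep^{A+1}\}/\ep\}\big)^\gamma,\qquad g_\ep(x'):=\theta(|x'|)\,x'.
\]
Let $u_\ep$ be the continuous function which equals $1$ for $|x'|\le\ep^{A+1}$, vanishes for $|x'|\ge\ep^A$, and is harmonic in between. The Lipschitz constant of $\hat g_\ep$ is bounded independently of $\ep$, and
\begin{equation}\label{round1}
\theta(|x'|)^2\le\det\nabla\hat g_\ep\le2,\qquad\int_{\R^2}|\nabla u_\ep|^2=\frac{2\pi}{\log(1/\ep)}.
\end{equation}

\begin{Lemma}[Round needles]\label{lem:round}
If $|\psi'|\le3$, the gradient $F$ of $\hat g_\ep\circ\sigma[u_\ep,\psi]$ satisfies
\[
|F|^2+|\cof F|^r\le C(r)\big(1+\|\psi\|_\infty^2|\nabla u_\ep(x')|^2\big)\quad\text{a.e.}
\]
\end{Lemma}

\begin{proof}
The matrix $F$ is bounded unless $|z|\le3$ and $\ep^{A+1}<t:=|x'|<\ep^A$. In that region, in the cylindrical frame,
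\[
F=\begin{pmatrix}(1+\gamma)\theta&0&0\\0&\theta&0\\-|\nabla u_\ep|\psi&0&1+u_\ep\psi'\end{pmatrix}.
\]
Hence $|F|\le C+|\psi||\nabla u_\ep|$ and $|\cof F|\le C+\theta|\psi||\nabla u_\ep|$. The claim follows from $|\psi|\le9$ and $\theta^r|\nabla u_\ep|^{r-2}\le\ep^{-\gamma r}t^{\gamma r-r+2}\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:screen} in case {\rm(b)}]
Let $1/\ell\ge4$ be an integer and let $k$ be an even integer, large in dependence on $\ell$. Constants $C$ are independent of $\ell$ and $k$. Set
\[
L:=k^2\ell^{-1/2},\qquad\ep_1:=e^{-L},\qquad\rho_1:=\ep_1^{A+1},\qquad\ep_2:=\rho_1^2,\qquad\rho_2:=\ep_2^{A+1}.
\]

{\sc Step 1}: construction. Divide $[-1,1]^2$ into squares of side $\ell$, with centers $\bc$, and each of these into $k^2$ squares of side $\lambda:=\ell/k$, with centers $\be$. The {\it stems} are the cylinders $\{|x'-\bc|\le\ep_1,\ |z|\le7/2\}$.

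Let $\zeta(z)$ equal $\rho_1$ for $z\le0$ and $1$ for $z\ge\ell$, and be affine in between. For $\be$ in the square with center $\bc$, put
\[
a_\be(z):=\bc+\zeta(z)(\be-\bc),\qquad\Sigma_\be(x):=(x'+a_\be(z),z).
\]
The {\it branches} are the tubes $\cT_\be:=\{|x'-a_\be(z)|\le\ep_2,\ |z|\le7/2\}$. The shears $\Sigma_\be$ preserve volume, and $|a_\be'|\le1$. At each height, two different axes $a_\be$ are at least $\rho_1\lambda$ apart, so the branches are disjoint for large $k$. For $z\le0$, the branch $\cT_\be$ is vertical and lies in $\{|x'-\bc|\le\rho_1\}$.

Let $\psi_1$ and $\psi_2$ be the piecewise affine functions which interpolate the values
\begin{gather*}
\psi_1(-3)=\psi_1(0)=0,\qquad\psi_1(-2)=2-\ell,\\
\psi_2(\pm3\ell)=0,\qquad\psi_2(-2\ell)=\psi_2(-\ell)=3\ell,
\end{gather*}
and vanish outside $[-3,0]$ and $[-3\ell,3\ell]$, respectively. Then $\ell/2\le1+\psi_1'\le3$ and $1/4\le1+\psi_2'\le4$. We define three bi-Lipschitz maps, each equal to the identity elsewhere:
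\begin{itemize}
\item $f_1$ is the translate of $\sigma[u_{\ep_1},\psi_1]$ on each stem;
\item $f_2:=\Sigma_\be\circ\hat g_{\ep_2}\circ\sigma[u_{\ep_2},\psi_2]\circ\Sigma_\be^{-1}$ on each branch $\cT_\be$;
\item $f_3$ is the translate of $\hat g_{\ep_1}$ on each stem.
\end{itemize}
Let $f:=f_3\circ f_2\circ f_1$, and let $S$ be the union of the stems and the branches.

{\sc Step 2}: energy. On a branch we have $f_1(x)=(x',z+\psi_1(z))$, because $u_{\ep_1}(x'-\bc)=1$ there for $z\le0$, while $\psi_1=0$ for $z\ge0$. Thus $f_1$ maps $\cT_\be$ onto itself, preserves $x'-a_\be(z)$, and satisfies $|\nabla f_1|\le C$ there. The gradients of $f_3$ and $\Sigma_\be^{\pm1}$ are also bounded, and the cofactor is multiplicative. Hence Lemma~\ref{lem:round} gives
\[
|\nabla f|^2+|\cof\nabla f|^r\le C\big(1+\ell^2|\nabla u_{\ep_2}(x'-a_\be(z))|^2\big)\quad\text{in }\cT_\be.
\]
Off the branches, $f=f_3\circ f_1$ coincides on each stem with a translate of $\hat g_{\ep_1}\circ\sigma[u_{\ep_1},\psi_1]$, to which Lemma~\ref{lem:round} applies directly. There are $4/\ell^2$ stems and $4k^2/\ell^2$ branches. By \eqref{round1},
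\[
\int_S\big(|\nabla f|^2+|\cof\nabla f|^r\big)\le\frac C{\ell^2}\Big(\ep_1^2+\frac1L\Big)+\frac{Ck^2}{\ell^2}\Big(\ep_2^2+\frac{\ell^2}L\Big),
\]
and the right-hand side tends to $C\ell^{1/2}$ as $k\to\infty$.

Again by \eqref{round1}, we have $\det\nabla f\le C$ and
\[
\det\nabla f\ge\frac\ell8\,\rho_1^{2\gamma}\Big(\frac{|x'-a_\be(z)|}{\ep_2}\Big)^{2\gamma}\quad\text{in }\cT_\be,
\]
while $\det\nabla f\ge\frac\ell2(|x'-\bc|/\ep_1)^{2\gamma}$ in the rest of each stem. If $r=2$, then $H(\det\nabla f)$ is bounded independently of $k$, and $|S|\to0$. If $r>2$, then $\gamma b<1$ yields
\[
\int_SH(\det\nabla f)\le C(\ell)\big(\ep_1^2+k^2\rho_1^{-2}\ep_2^2\big)=C(\ell)\big(\ep_1^2+k^2\rho_1^2\big)\to0.
\]
In both cases, $\limsup_{k\to\infty}\int_S\Psi(\nabla f)\le C\ell^{1/2}$.

{\sc Step 3}: screening. The set $f_1(Z_1)$ contains $\cT_\be\cap\{-2\ell\le z\le-\ell\}$. Since $g_{\ep_2}(\bar B_{\rho_2})$ contains the disc of radius $\varrho:=\rho_2^2$, the image of this set under $f_2$ contains the cylinder $\{|x'-\be|\le\varrho\}\times[\ell,2\ell]$. As $k$ is even, $|\be-\bc|\ge\lambda/2$ for all $\bc$, so $f_3$ does not move this cylinder for large $k$. We have $\log(1/\varrho)\le CL$, and Lemma~\ref{lem:poin} applies with constant
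\[
C(\ell+\lambda^2L/\ell)\le C\ell^{1/2}.
\]
It remains to choose first $\ell$ small and then $k$ large.
\end{proof}

\section{Proof of Theorem~\ref{thm:non}}\label{sec:non}

{\sc Step 1}: a plate of large capacity. For $\cF_2$, let $G:=D:=\Omega$. For $\cF_1$, let $D:=\R^d$, and let $G\supset\Omega$ be the unbounded component of $\R^d\setminus\overline{\Gamma_0}$. For every small $\delta>0$, there is a bi-Lipschitz embedding $\Theta_0\colon Z\to G$ with
\begin{equation}\label{plate}
\int_P(v\circ\Theta_0)^2\d x'\le C_0\,\delta\int|\nabla v|^2\d\xi\qquad\text{for all }v\in C_c^\infty(D),
\end{equation}
where $C_0$ is independent of $\delta$.

Indeed, for $\cF_2$ we write $\Omega$ locally as the subgraph of a Lipschitz function $\varphi$ and take $\Theta_0(x):=(\kappa x',\varphi(\kappa x')+\delta(z-5))$ with a fixed small $\kappa$. Then \eqref{plate} follows by vertical integration from $\partial\Omega$. For $\cF_1$ we take $\Theta_0(x):=x_0+x/\delta$ with $|x_0|$ large. The trace and Sobolev inequalities give \eqref{plate}, even with the factor $\delta^{d-2}$.

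{\sc Step 2}: connecting it to the conductor. The open set $G':=G\setminus\Theta_0(P)$ is connected, since $G$ and $Z\setminus P$ are. It contains $\Theta_0(Z_1)$ and meets $\omega$. There is a bi-Lipschitz homeomorphism $\Xi$ of $\R^d$, equal to the identity outside a compact subset of $G'$, with $\Xi(\Theta_0(Z_1))\subset\omega$. To obtain it, take a compactly supported diffeomorphism of $G'$ which moves the image of the center of $Z_1$ into $\omega$. Precede it by the conjugate under $\Theta_0$ of a map, supported near $Z_1$, which shrinks $Z_1$ sufficiently close to its center. The embedding $\Theta:=\Xi\circ\Theta_0\colon Z\to G$ satisfies $\Theta(Z_1)\subset\omega$ and $\Theta=\Theta_0$ on $P$.

{\sc Step 3}: conclusion. For $f$ as in Proposition~\ref{prop:screen}, let $y:=\Theta\circ f\circ\Theta^{-1}$ on $\Theta(Z)$ and $y:=\id$ elsewhere. Then $y|_\Omega\in\cL$, and $y(\Omega)=\Omega$ in the case of $\cF_2$. By the chain rule, $\Psi(\nabla y)\circ\Theta\le\tilde\Psi(\nabla f)$ a.e. Here $\tilde\Psi$ is obtained from $\Psi$ by enlarging the constant and replacing $H(t)$ with $\sup_{[t/C_\delta,C_\delta t]}H$, and $C_\delta$ denotes constants which depend on $\Theta$ but not on $f$. The function $\tilde\Psi$ is of the same type as $\Psi$, and we apply Proposition~\ref{prop:screen} to it. Since $W(x,\mathrm{Id})=0$, we get $\cE(y)\le C_\delta\eta$.

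Let $v$ be a test function for $\capa(y(\oomega);D)$. Then $w:=(1-v\circ\Theta)^+$ vanishes on $f(Z_1)$, and $1\le2(v\circ\Theta)^2+2w^2$. Integrating over $P$ and using \eqref{plate}, we find $1\le(C_0\delta+C_\delta\eta)\int|\nabla v|^2$. Therefore
\[
\cF_i(y)\le C_\delta\eta+\frac{Q^2}2\,(C_0\delta+C_\delta\eta).
\]
Letting $\eta\to0$ and then $\delta\to0$ gives $\inf_\cL\cF_i=0$.

A minimizer in $\cA$ or $\cB$ would thus have zero energy. By \ref{T3} it would be the identity, but $\cF_i(\id)>0$. \qed

\medskip
The last argument applies to every class of $W^{1,1}$ maps which satisfy the boundary condition, as long as it contains $\cL$, and to every nonnegative extension of the capacitary term.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The class $\cB$}
If $p>d-1$ and $m>1$, then \eqref{growth} implies \eqref{H1}, and Theorem~\ref{thm:ex} applies.

Let $p\le d-1$, which forces $d\ge3$. Increasing $q$ and $s$, we may assume $q=dsm/(s+m)=d-1$. The function $K^s$ is polyconvex whenever $s\ge1/(d-1)$, because $(a,t)\mapsto a^{ds}t^{-s}$ is then convex on $[0,\infty)\times(0,\infty)$. Here $s>(d-1)/d\ge1/(d-1)$. For $\det F>0$, set
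\[
W(F):=\big(K(F)^s-d^{ds/2}\big)^++\big(|F|^q-d^{q/2}\big)^++|\det F-1|^m+(-\log\det F)^+,
\]
and let $W(F):=+\infty$ otherwise. This density satisfies \eqref{poly}--\eqref{growth}, is stress-free, and falls under case (a) of Theorem~\ref{thm:non}. If $\Omega$ is a ball and $\Gamma_0$ a hemisphere, neither $\cF_1$ nor $\cF_2$ has a minimizer. This proves (ii).

\subsection{The class $\cA$}
Let $p\ge d$ and $s\ge d-1$. Applied to a minimizing sequence, Proposition~\ref{prop:A} gives a limit $y\in\cA$ for which the inclusions \eqref{sets} hold with the usual images. These imply \eqref{usc}, and so $y$ is a minimizer.

For the converse, assume $s<d-1$ or $p<d$. Let $\omega:=B_4$, $\Omega:=B_5$, and $\Gamma_0:=\partial\Omega$. We construct a heterogeneous, frame-indifferent density whose preferred deformation is not a homeomorphism. It contains a term which compensates the electrostatic force.

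{\sc Step 1}: a degenerating sequence. We find a nonnegative polyconvex function $\Phi$ satisfying \eqref{orient}--\eqref{growth}, and maps $y^j\in\cL$ equal to the identity outside $B_3$, with the following properties.
\begin{itemize}
\item $y^1=\id$ and $\bar\Phi:=\sup_j\Phi(\nabla y^j)\in L^1(\Omega)$.
\item There are a point or segment $\Sigma\subset B_3$ and an injective, locally bi-Lipschitz map $y^\infty$ on $\Omega\setminus\Sigma$ which has no extension to a homeomorphism of $\Omega$.
\item Almost every point has a neighborhood on which $y^j=y^\infty$ for all large $j$.
\end{itemize}

If $s<d-1$, we use a version of Ball's example \cite{Ball81}. Let $\psi(z)=z$ for $|z|\le1$ and $\psi(z)=0$ for $|z|\ge2$, with $\psi$ affine in between, and put
\[
y^j(x):=\big(x',\ z-(1-\max\{|x'|,1/j\})^+\psi(z)\big).
\]
These maps are uniformly Lipschitz, and $J_{y^j}\ge\min\{1,|x'|\}$. Their limit collapses $\Sigma=\{0\}\times[-1,1]$ to a point. Take $\Phi(F):=|F|^{q'}+(\det F)^{-s'}$ with $s<s'<d-1$. For large $q'$, Young's inequality gives \eqref{growth}, and $\bar\Phi\le C(1+|x'|^{-s'})$ is integrable.

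If $s\ge d-1$ and $p<d$, then $q<d$ and $1/s+1/m>1$. Choose $\beta$ with $d-d/m<\beta<d/s$. Let $y^j$ be the map of Lemma~\ref{lem:ell} with $N=d$, $\ep=\Lambda=1$, $\delta=0$, and $\rho=1/j$. Take $\Phi(F):=|F|^q+K(F)^s+(\det F)^m+(\det F)^{-1}$. By \eqref{ell}, in $B_1$,
\[
\bar\Phi(x)\le C\Big(|x|^{-q}+|x|^{-s\beta}\big(1+\log(1/|x|)\big)^{2s}+|x|^{-m(d-\beta)}\Big),
\]
which is integrable. Here $\Sigma=\{0\}$, and $y^\infty(\pm t,0,\dots,0)\to(\pm1/e,0,\dots,0)$ as $t\downarrow0$.

{\sc Step 2}: the density. The function $R(F):=\big((|F|^d-d^{d/2})^+\big)^2+|\det F-1|$ is polyconvex and vanishes exactly on $SO(d)$. Put $M:=(\nabla y^\infty)^{-1}$ and $\bar R:=\sup_jR(\nabla y^jM)$, which is finite a.e. Let $u$ be the capacitary potential of $\oomega$ in $\R^d$ if $i=1$, and in $\Omega$, extended by zero, if $i=2$. It is radial and Lipschitz. With $C_*:=\int_{\R^d}|\nabla u|^2$ and $\kappa:=Q^2/(2C_*^2)$, define
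\[
W(x,F):=\max\{\Phi(F),\bar\Phi(x)\}+\frac{R(FM(x))}{1+\bar R(x)}+\kappa\,\frac{|(\cof F)\nabla u(x)|^2}{\det F}
\]
for $\det F>0$, and $W:=+\infty$ otherwise. Then \eqref{poly}--\eqref{growth} hold, and $W(\cdot,\mathrm{Id})\in L^1(\Omega)$ because $y^1=\id$. As $\nabla u=0$ in $\omega$, dominated convergence gives
\begin{equation}\label{inf}
\lim_j\cF_i(y^j)=I:=\int_\Omega\bar\Phi+\kappa\int_\Omega|\nabla u|^2+\frac{Q^2}{2C_*}.
\end{equation}

{\sc Step 3}: the infimum is not attained. Let $y\in\cA$ have finite energy. Outside $\bar B_3$ we have $M=\mathrm{Id}$ and $\bar R=0$. So $y\in W^{1,2d}(\Omega\setminus\bar B_3)$, and $y$ is continuous on $\bar\Omega$. The bounded open set $y(\Omega)$ has its boundary in the sphere $\partial\Omega$, hence it equals $\Omega$. Extended by the identity, $y$ is therefore a homeomorphism of $\R^d$.

The continuous function $v:=u\circ y^{-1}$ equals $1$ on $y(\oomega)$. Formula \eqref{push}, applied locally in $\R^d\setminus\bar B_3$, shows that $v$ is a Sobolev function with
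\[
X:=\int_{\R^d}|\nabla v|^2=\int_\Omega\frac{|(\cof\nabla y)\nabla u|^2}{J_y}+C_*-\int_\Omega|\nabla u|^2 .
\]
Mollifications of $(v-t)^+/(1-2t)$, for small $t>0$, are test functions for the capacity in $\cF_i(y)$. So this capacity is at most $X$. By convexity,
\[
\frac{Q^2}{2X}\ge\frac{Q^2}{2C_*}-\kappa(X-C_*).
\]
Adding the elastic energy, we obtain
\[
\cF_i(y)\ge I+\int_\Omega\frac{R(\nabla y\,M)}{1+\bar R}\d x .
\]
By \eqref{inf}, a minimizer would satisfy $\nabla y\,M\in SO(d)$ a.e. By \ref{T3}, $y\circ(y^\infty)^{-1}$ would then be a rigid motion of the domain $y^\infty(\Omega\setminus\Sigma)$. Thus $y^\infty$ would extend to a homeomorphism of $\Omega$, contrary to Step 1. This proves (i). \qed

\end{document}
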